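\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\d{\mathrm{d}}
\def\p{\partial}
\def\T{\mathsf{T}}

\title{Holographic Chiral Electric Separation Effect\\ at Arbitrary Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chiral electric separation effect (CESE) is studied in the holographic $U(1)_V\times U(1)_A$ model with the chiral anomaly, a magnetic field $B$ and the gravitational back-reaction all included. For any number of gauge fields, we express the low-frequency conductivity matrix along $B$ exactly through the thermodynamics and horizon data of the equilibrium black brane. The formula is non-perturbative in $B$, in the anomaly coefficient $C$ and in the chemical potentials $\mu,\mu_5$. Besides the Joule heating of the horizon, it contains a viscous term which requires the anomaly, finite density and back-reaction together. We evaluate it explicitly to order $B^2$ at arbitrary chemical potentials, and find that the anomaly does correct the CESE conductivity. For $C=0$, this conductivity has the sign opposite to $\mu\mu_5$ at every $B$. For large $C$ and small chemical potentials, we obtain its full dependence on $CB/T^2$ and show that it changes sign, approaching $\mu\mu_5(\pi T)^3/(12C^2B^2)$.
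\end{abstract}

\section{Introduction}

At long times and distances, a thermal medium is described by its conserved currents. The microscopic theory enters only through the equation of state and a set of transport coefficients. A plasma of chiral fermions carries a vector current and an axial current, with chemical potentials $\mu$ and $\mu_5$, and both currents respond to electromagnetic fields. A magnetic field drives the non-dissipative currents $\vec J=C\mu_5\vec B$ and $\vec J_5=C\mu\vec B$. These are the chiral magnetic and chiral separation effects, whose coefficient $C$ is fixed by the anomaly \cite{FKW,MZ,SS}. An electric field drives the dissipative currents
\begin{equation}
\vec J=\sigma_e\vec E,\qquad\qquad \vec J_5=\sigma_{5e}\vec E .
\end{equation}
The second relation is the chiral electric separation effect (CESE) \cite{HL}. Discrete symmetries make $\sigma_{5e}$ odd in both $\mu$ and $\mu_5$, but they fix neither its size nor its sign. It has the sign of $\mu\mu_5$ in weakly coupled QED and QCD \cite{HL,JHL} and in the Sakai-Sugimoto model \cite{PWY}.

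Bu, Cai, Yang and Zhang \cite{BCYZ} computed the CESE in five-dimensional Einstein gravity with two canonical Maxwell fields, where it is produced by gravitational back-reaction. They found
\begin{equation}\label{BCYZ}
\sigma_{5e}=-\frac{\mu\mu_5}{\mu^2+\mu_5^2}\,\sigma_0\left[1-\Big(\frac{Ts}{Ts+\mu\rho+\mu_5\rho_5}\Big)^2\right],
\end{equation}
where $\rho,\rho_5,s$ are the charge and entropy densities and $\sigma_0$ is the horizon radius. The sign is opposite to that of $\mu\mu_5$. Conductivity matrices of more general multi-charge models, also at $B=0$, are given in \cite{Jain,GIKS}. The anomaly was switched off in \cite{BCYZ}, and the authors asked whether it corrects \eqref{BCYZ}.

This question is relevant because chiral plasmas are usually probed in strong magnetic fields. When $\vec E$ is parallel to $\vec B$, the anomaly pumps charge, and gauge field fluctuations mix with the scalar fluctuations of the metric. Analytic studies of this situation have avoided the mixing. Landsteiner, Liu and Sun \cite{LLS} obtained the longitudinal conductivity at any $B$ in the probe limit and found that its regular part is quenched by a strong field. Gradient resummations \cite{BLS,LT} and probe-brane studies \cite{BS} also keep the geometry fixed. Sun and Yang \cite{SY} included the back-reaction of $B$ at zero density, where the CESE vanishes, and left finite density open. Ammon et al.\ \cite{Ammon} treated finite density with full back-reaction numerically, for a single $U(1)$.

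In this work we keep all of these ingredients and solve the longitudinal low-frequency problem analytically. The key observation is that the homogeneous longitudinal sector reduces exactly to two-dimensional gravity coupled to neutral scalars. The conductivity then becomes a problem of the same type as the bulk viscosity. For the latter, a horizon formula was found by Eling and Oz \cite{EO}, and derivations from a conserved radial flux were developed in \cite{GPR,DKP,DGGJL}. We borrow that flux argument.

\subsection{Summary of the results}

Consider any number of $U(1)$ currents with Ward identities $\p_\mu J_a^\mu=C_{abc}\vec E^b\cdot\vec B^c$, in constant magnetic fields $B^a$ along $z$. Define the symmetric matrix $K_{ab}=C_{abc}B^c$. For the vector-axial fluid in a vector magnetic field,
\begin{equation}\label{KVA}
K=CB\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad a,b\in\{V,5\}.
\end{equation}
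The response to homogeneous electric fields along $z$ is $\delta J^z_a=\sigma_{ab}(\omega)E^b$, with
\begin{equation}\label{expansion}
\sigma(\omega)=\frac{i}{\omega}D+\Sigma+O(\omega).
\end{equation}
As in \cite{BCYZ}, the intrinsic conductivities are the entries of the regular part: $\sigma_e=\Sigma_{VV}$ and $\sigma_{5e}=\Sigma_{5V}$.

An equilibrium black brane at rest is labelled by $s$ and the densities $\rho_a$. From it we need the chemical potentials $\mu^a$ and three kinds of data at the horizon $r=r_h$,
\begin{equation}\label{data}
\sigma_h=\frac{s}{4\pi g_{zz}}\Big|_{r_h},\qquad
\varphi_h=\frac16\log\frac{g_{xx}}{g_{zz}}\Big|_{r_h},\qquad
\psi^a=A^a_z(\infty)-A^a_z(r_h).
\end{equation}
With all derivatives taken at fixed $s$ and $B$, set
\begin{equation}\label{defs}
\begin{gathered}
H=\frac{\p\mu}{\p\rho},\qquad \nu=\rho-KHK\mu,\qquad \Pi=1-\frac{\mu\,\nu^\T}{Ts+\mu\cdot\nu},\\
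N=1+\frac{\p\psi}{\p\rho}K,\qquad \zeta=K\frac{\p\varphi_h}{\p\rho}.
\end{gathered}
\end{equation}
Our main result is
\begin{equation}\label{main}
\boxed{\ \Sigma=\Pi^\T\Big(\sigma_h\,N^\T N+\frac{3s}{\pi}\,\zeta\zeta^\T\Big)\Pi\ },\qquad
D=KHK+\frac{\nu\nu^\T}{Ts+\mu\cdot\nu}.
\end{equation}
It holds for every non-extremal brane obeying the two non-degeneracy conditions of Section \ref{equil}. No assumption of this kind is left unverified in the three applications below. The Drude weight $D$ is a thermodynamic quantity, whose weak-field form is known from hydrodynamics \cite{LLS}. The new information is in $\Sigma$. Its first term is the Joule heating of the horizon. Its second term is the viscous heating of a horizon that is sheared as the anomaly changes the densities.

We evaluate \eqref{main} in three regimes. Let $\bar B=B/(\pi T)^2$.

\emph{(i) No anomaly, any field.} For $C=0$, equation \eqref{BCYZ} stays valid at every $B$ with $\sigma_0$ replaced by $\sigma_h$. The magnetic field alone therefore never changes the sign of the CESE.

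\emph{(ii) Weak field, any anomaly and any chemical potentials.} The complete $O(B^2)$ correction to $\Sigma$ is given in \eqref{weakeps}--\eqref{weakSigma}. To leading order in $\mu/T$ and $\mu_5/T$ it reads
\begin{align}
\sigma_e&=\pi T\Big[1+\frac{\pi^2+6}{144}\bar B^2-\frac{\log2}{2}\,C^2\bar B^2+O(\bar B^4)\Big],\label{weakOhm}\\
\sigma_{5e}&=-\frac{\mu\mu_5}{\pi T}\Big[1+\frac{\pi^2}{144}\bar B^2-\Big(\frac{11}{3}\log2-2\Big)C^2\bar B^2+O(\bar B^4)\Big].\label{weakCESE}
\end{align}
This answers the question of \cite{BCYZ}. The anomaly corrects the CESE at order $C^2B^2$, and since $\frac{11}{3}\log 2-2\simeq0.54$, it reduces the magnitude.

\emph{(iii) Large anomaly coefficient, any $k=C\bar B$.} For $C\to\infty$ at fixed $k$, and to leading order in the chemical potentials,
\begin{equation}\label{Fsummary}
\sigma_{5e}=\frac{\mu\mu_5}{\pi T}F(k),\qquad F(0)=-1,\qquad \lim_{k\to\infty}k^2F(k)=\frac1{12}.
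\end{equation}
The function $F$ is given in \eqref{Fexact} in terms of integrals of Legendre functions. It follows that for every sufficiently large $C$, the magnetic field \emph{reverses the sign} of the CESE conductivity.

Table \ref{table} compares these results with earlier holographic work.

\begin{table}[h]
\centering
\caption{Longitudinal conductivity in Einstein-Maxwell(-Chern-Simons) models}\label{table}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & Back-reaction & $CB\neq0$ & CESE & Method\\ \hline
Ref.\ \cite{BCYZ} & full & no & yes & analytic\\
Ref.\ \cite{LLS} & none & yes & no & analytic\\
Ref.\ \cite{SY} & of $B$ only & yes & no & numerical at $T>0$\\
Ref.\ \cite{Ammon} & full & yes & no (one current) & numerical\\
This work & full & yes & yes & analytic\\ \hline
\end{tabular}
\end{table}

Section \ref{model} introduces the model and its reduction. Section \ref{response} derives \eqref{main}, Section \ref{apps} evaluates it, and Section \ref{concl} concludes. Three appendices contain the details.

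{\bf Notation Conventions}: $16\pi G_5$, the AdS radius and the bulk gauge couplings are set to one. Dots and primes denote $\p_t$ and $\p_r$. In matrix formulas, $\mu$, $\rho$ and $\chi$ are column vectors in charge space. When they appear next to $\mu_5$ or $\rho_5$, the symbols $\mu$ and $\rho$ denote the vector components.

\section{Holographic Model for Magnetized Fluid with Anomalous Currents}\label{model}

The bulk action is
\begin{equation}\label{action}
S=\int\d^5x\Big[\sqrt{-g}\Big(R+12-\frac14F^a_{MN}F^{aMN}\Big)+\frac{C_{abc}}{24}\,\epsilon^{MNPQR}A^a_MF^b_{NP}F^c_{QR}\Big]+S_{\rm bdy},
\end{equation}
where $\epsilon^{rtxyz}=1$, the constants $C_{abc}$ are totally symmetric, and $S_{\rm bdy}$ contains the Gibbons-Hawking-York term and the usual counter-terms. We use the covariant currents $J_a^\mu=-\lim_{r\to\infty}\sqrt{-g}F^{a\,r\mu}$, with the logarithmic divergence subtracted. The $U(1)_V\times U(1)_A$ model \cite{GLPR} has $C_{5VV}=C_{555}=C$ and $B^a=(B,0)$, which gives \eqref{KVA}. For $C=0$ it is the model of \cite{BCYZ}.

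\subsection{Reduction to Two Dimensions}

A homogeneous electric field along $z$ preserves spatial translations and rotations of the $(x,y)$ plane. The general fields with these symmetries can be written as
\begin{equation}\label{ansatz}
\begin{split}
\d s^2&=-e^{2h}U\d t^2+\frac{\d r^2}{U}+r^2e^{2\varphi}(\d x^2+\d y^2)+r^2e^{-4\varphi}(\d z+c)^2,\\
A^a&=\mathcal A^a-\chi^a(\d z+c)+B^ax\,\d y .
\end{split}
\end{equation}
Here $h,U,\varphi,\chi^a$ are functions of $(t,r)$, while $c$ and $\mathcal A^a$ are one-forms on the $(t,r)$ plane. Up to total derivatives, the field strengths $c_{rt}$ and $\mathcal A_{rt}$ enter the Lagrangian through
\begin{equation}
L_g=\frac12r^3e^{-h}|\mathcal A_{rt}-\chi c_{rt}|^2+\frac12r^5e^{-4\varphi-h}c_{rt}^2-\chi\cdot K\mathcal A_{rt}+\frac12(\chi\cdot K\chi)\,c_{rt}.
\end{equation}
The equations of $\mathcal A$ and $c$ state that $q_0=\p L_g/\p\mathcal A_{rt}$ and $p_0=\p L_g/\p c_{rt}$ are independent of $t$ and $r$. Equivalently,
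\begin{equation}\label{fluxes}
\begin{split}
q&\equiv r^3e^{-h}(\mathcal A_{rt}-\chi c_{rt})=q_0+K\chi,\\
p&\equiv r^5e^{-4\varphi-h}c_{rt}=p_0+q_0\cdot\chi+\tfrac12\chi\cdot K\chi .
\end{split}
\end{equation}
We eliminate the two-dimensional gauge fields by replacing $L_g$ with $L_g-q_0\cdot\mathcal A_{rt}-p_0c_{rt}$. With $m=3r^2U$ and $\Phi^I=(\varphi,\chi^a)$, the full Lagrangian becomes
\begin{equation}\label{Lred}
L=-e^h(m'+V)-\frac12G_{IJ}\Big(e^hU\,\Phi'^I\Phi'^J-\frac{\dot\Phi^I\dot\Phi^J}{e^hU}\Big),
\end{equation}
where $G_{IJ}$ is diagonal and
\begin{equation}\label{GV}
G_{\varphi\varphi}=12r^3,\qquad G_{ab}=re^{4\varphi}\delta_{ab},\qquad
V=-12r^3+\frac{|B|^2e^{-4\varphi}}{2r}+\frac{|q|^2}{2r^3}+\frac{e^{4\varphi}p^2}{2r^5}.
\end{equation}
No approximation has been made. The anomaly now appears only in the scalar potential, through $K$.

Define $j_I=e^hUG_{IJ}\Phi'^J$, with components $j_\varphi$ and $j_\chi=(j_a)$. We omit terms quadratic in time derivatives, since they do not affect linear response. The field equations are then
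\begin{align}
h'&=\frac{G_{IJ}\Phi'^I\Phi'^J}{6r^2},\qquad\qquad (e^hm)'=-e^hV,\label{eomgrav}\\
j_I'&=e^h\Big(\p_IV+\frac U2\p_IG_{JK}\Phi'^J\Phi'^K\Big)+\frac{G_{IJ}\ddot\Phi^J}{e^hU},\label{eomscalar}\\
\dot m&=-e^{-h}j_I\dot\Phi^I .\label{eomtr}
\end{align}
The last one is the $tr$ Einstein equation, which must be added because we have fixed the gauge in \eqref{ansatz}.

A flat boundary metric corresponds to $h,\varphi,c\to0$ as $r\to\infty$. The boundary value $\chi\to a(t)$ is the source, with $E=\dot a$. The boundary values of $q$, $p$ and $j_\chi$ are $\rho$, $T^{tz}$ and $J^z$, so \eqref{fluxes} reproduces the Ward identities $\dot\rho=KE$ and $\dot T^{tz}=\rho\cdot E$. In equilibrium, the energy density $\varepsilon$ is read off from $m=3r^4-\frac12|B|^2\log r-\varepsilon+o(1)$.

\subsection{Equilibrium Black Branes}\label{equil}

The time-independent solutions are the multi-charge versions of the charged magnetic branes of D'Hoker and Kraus \cite{DK}. We assume that $U$ has a simple zero at $r_h$. Then $s=4\pi r_h^3$ and $4\pi T=(e^hU)'(r_h)>0$, and the data \eqref{data} are
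\begin{equation}
\sigma_h=r_he^{4\varphi_h},\qquad \varphi_h=\varphi(r_h),\qquad \psi=\chi(r_h)-\chi(\infty).
\end{equation}
Write the one-form $c$ as $c(r)\,\d t$. The horizon moves along $z$ with velocity $v=-c(r_h)$. We call the brane \emph{at rest} if $v=0$; this is the no-drag frame of \cite{RS,StY}. For a brane at rest, let
\begin{equation}\label{alpha}
\alpha=A_t(r)-A_t(r_h),\qquad f=\frac{e^{2h+4\varphi}U}{r^2},\qquad \Theta=r^5e^{-4\varphi-h}f',
\end{equation}
so that $\mu=\alpha(\infty)$. Appendix \ref{appA} derives the three first integrals
\begin{equation}\label{first}
j_\chi=K\alpha+c\,q,\qquad \Theta=Ts+q\cdot\alpha+2pc,\qquad p\,(f+c^2)=c\,\Theta+\tfrac12\alpha\cdot K\alpha .
\end{equation}
At the boundary, they give the familiar relations
\begin{equation}\label{thermo}
J^z=K\mu,\qquad w\equiv T^{tt}+T^{zz}=Ts+\mu\cdot\rho,\qquad T^{tz}=\tfrac12\mu\cdot K\mu .
\end{equation}
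The same appendix derives the first law $\d\varepsilon=T\d s+\mu\cdot\d\rho$ for branes at rest. In particular, $H$ is symmetric.

At fixed $r_h,q_0,p_0$, a regular solution is determined by the horizon values $\Phi_h$. We impose two non-degeneracy conditions.
\begin{itemize}
\item[(R1)] The map $\Phi_h\mapsto\Phi(\infty)$ has an invertible Jacobian. In other words, there is no static source-free zero mode at fixed entropy, charges and momentum.
\item[(R2)] $\p v/\p T^{tz}\neq0$ at fixed $s$ and $\rho$.
\end{itemize}
By the implicit function theorem, (R1) makes the nearby branes a smooth family labelled by $(s,\rho,T^{tz})$. Condition (R2) then makes the branes at rest a smooth family labelled by $(s,\rho)$. The derivatives in \eqref{defs} are therefore well defined.

\section{Holographic Conductivity Matrix from Linear Response Analysis}\label{response}

We first express the real part of $\sigma(\omega)$ through horizon amplitudes. We then determine those amplitudes at low frequency.

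\subsection{Black Brane Fluctuations and Conserved Flux}

Perturb a brane at rest with time dependence $e^{-i\omega t}$ and real $\omega\neq0$. The constants $q_0,p_0$ are not perturbed. Let $y_I=e^{-h}j_I$. Equation \eqref{eomtr} gives
\begin{equation}\label{constraint}
\delta m=-y_I\,\delta\Phi^I ,
\end{equation}
and this constraint is preserved by the radial evolution, see \eqref{varid}. When \eqref{eomscalar} is written in terms of $y_I$, the perturbation of $h$ enters only through $\delta h'$, which is fixed by \eqref{eomgrav}. We thus obtain a closed first-order system for $(\delta\Phi,\delta y)$. Its coefficients are real and depend on the frequency only through $\omega^2$.

In the background, $y_I$ and $U$ both vanish linearly at the horizon, so $\delta U/U$ is regular by \eqref{constraint}. The only singular terms of the system are then
\begin{equation}
\delta\Phi'=\frac{G^{-1}\delta y}{U}+\cdots,\qquad\qquad \delta y'=-\frac{\omega^2G\,\delta\Phi}{e^{2h}U}+\cdots .
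\end{equation}
This is a regular singular point. The ingoing solutions are labelled by a constant vector $\Psi^I$,
\begin{equation}\label{ingoing}
\begin{pmatrix}\delta\Phi\\ e^h\delta y\end{pmatrix}=(r-r_h)^{-\frac{i\omega}{4\pi T}}\left[\begin{pmatrix}\Psi\\-i\omega G_h\Psi\end{pmatrix}+O(r-r_h)\right],
\end{equation}
where $G_h=G(r_h,\Phi_h)$. The Frobenius series has no resonances for $|\omega|<2\pi T$, so these solutions are analytic in $\omega$ near zero.

At the boundary we impose $\delta\varphi\to0$ and $\delta\chi\to\delta a$. Then $\delta\varphi=O(r^{-4})$, $\delta y_\varphi=O(1)$, and
\begin{equation}
e^h\delta y_\chi=\delta J^z-\omega^2\delta a\log r+o(1).
\end{equation}
Write $\delta J^z=\mathcal G(\omega)\delta a$, so that $\sigma=i\mathcal G/\omega$. A change of subtraction scheme adds a real multiple of $\omega^2$ to $\mathcal G$ and affects neither $D$ nor $\Sigma$.

The radial equations form a Hamiltonian system with canonical pairs $(\Phi,j)$ and $(m,e^h)$, see Appendix \ref{appA}. The symplectic product of two linearized solutions with the same $\omega^2$ is therefore independent of $r$. Using \eqref{constraint}, it equals
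\begin{equation}
W=\delta_1j_I\,\delta_2\Phi^I+\delta_1e^h\,\delta_2m-(1\leftrightarrow2)=e^h\big(\delta_1y_I\,\delta_2\Phi^I-\delta_2y_I\,\delta_1\Phi^I\big).
\end{equation}
The logarithms cancel in its boundary value.

For two ingoing solutions, $W$ vanishes at the horizon by \eqref{ingoing}. Hence $\mathcal G=\mathcal G^\T$, which is the Onsager relation. Next, take $\delta_1$ to be the complex conjugate of an ingoing solution. Let $\Psi_a$ be the amplitude produced by a unit source in the charge direction $a$. Equating the boundary and horizon values of $W$ gives $\overline{\mathcal G_{ba}}-\mathcal G_{ab}=2i\omega\,\Psi_a^\dagger G_h\Psi_b$, that is,
\begin{equation}\label{flux}
\mathrm{Re}\,\sigma_{ab}(\omega)=\Psi_a^\dagger\,G_h\,\Psi_b .
\end{equation}

\subsection{Low-Frequency Limit: Drude Weight and Intrinsic Conductivities}

At $\omega=0$, the solutions \eqref{ingoing} become the regular static solutions with $\delta\Phi(r_h)=\Psi$. These are obtained by varying $\Phi_h$ in the equilibrium brane at fixed $r_h,q_0,p_0$. Indeed, such variations are regular and obey \eqref{constraint} by \eqref{varid}, and they realize every value of $\Psi$.

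By (R1), the map from $\Psi$ to the boundary values is invertible near $\omega=0$, so $\mathcal G$ and $\Psi_a$ are analytic there. Together with $\mathcal G(-\omega)=\overline{\mathcal G(\omega)}$, this establishes \eqref{expansion}. Equation \eqref{flux} then gives
\begin{equation}\label{adiabatic}
D\,\delta a=\delta J^z,\qquad\qquad
\delta a\cdot\Sigma\,\delta a=\sigma_h|\delta\chi_h|^2+12r_h^3\,(\delta\varphi_h)^2 .
\end{equation}
Here $\delta$ denotes the change of the equilibrium brane under $\chi(\infty)\to\chi(\infty)+\delta a$ at fixed $r_h,q_0,p_0$. By \eqref{fluxes}, this change is characterized by
\begin{equation}\label{pump}
\delta s=0,\qquad \delta\rho=K\delta a,\qquad \delta T^{tz}=\rho\cdot\delta a .
\end{equation}

It remains to construct this neighbouring brane. We do so in three steps:
\begin{enumerate}
\item change the densities of the brane at rest by $\varrho$, at fixed $s$;
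\item boost it along $z$ with an infinitesimal velocity $\beta$;
\item shift $\chi$ by the constant that sets its boundary value.
\end{enumerate}
Under the boost, $g_{xx}$ is unchanged, $g_{zz}\to g_{zz}-2\beta g_{tz}$ and $\chi\to\chi+\beta A_t$. Since $g_{tz}$ vanishes on a horizon at rest, $s$ and $\varphi_h$ do not change, while $\psi\to\psi-\beta\mu$. The boundary currents \eqref{thermo} transform as Lorentz tensors. Altogether,
\begin{align}
\delta\rho&=\varrho+\beta K\mu, & \delta T^{tz}&=\mu\cdot KH\varrho+\beta w, & \delta J^z&=KH\varrho+\beta\rho,\label{boost1}\\
\delta\chi_h&=\delta a-\beta\mu+\frac{\p\psi}{\p\rho}\varrho, & \delta\varphi_h&=\frac{\p\varphi_h}{\p\rho}\cdot\varrho .\label{boost2}
\end{align}
The choice $\varrho=-\beta K\mu$ keeps $\rho$ fixed and shows that $Ts+\mu\cdot\nu=(\p v/\p T^{tz})^{-1}$. So the denominators in \eqref{defs} and \eqref{main} do not vanish.

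Now impose \eqref{pump}. The charge condition gives $\varrho=K(\delta a-\beta\mu)$. The momentum condition becomes $\beta\,(w-\mu\cdot KHK\mu)=\nu\cdot\delta a$. Therefore
\begin{equation}
\beta=\frac{\nu\cdot\delta a}{Ts+\mu\cdot\nu},\qquad \delta a-\beta\mu=\Pi\,\delta a,\qquad \varrho=K\Pi\,\delta a .
\end{equation}
Substituting into \eqref{boost1} and \eqref{boost2},
\begin{equation}
\delta J^z=KHK\delta a+\beta\nu,\qquad \delta\chi_h=N\Pi\,\delta a,\qquad \delta\varphi_h=\zeta\cdot\Pi\,\delta a .
\end{equation}
Inserting these into \eqref{adiabatic}, with $12r_h^3=3s/\pi$, proves \eqref{main}.

The matrix $\Sigma$ is manifestly non-negative, as the second law requires. Its $\zeta$-term has a direct interpretation. The horizon shear tensor is $\varsigma_{ij}=\dot\varphi_h\,\mathrm{diag}(1,1,-2)$, so $12r_h^3\dot\varphi_h^2=2\eta\,\varsigma_{ij}\varsigma_{ij}$ with $\eta=s/4\pi$.

\section{CESE Conductivity from Weak to Strong Magnetic Field}\label{apps}

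For the matrix \eqref{KVA}, the Lagrangian \eqref{Lred} is invariant under reversing the signs of $(\chi^V,q_{05},p_0)$, and also under reversing those of $(\chi^5,q_{0V},p_0)$. Hence $\sigma_{5e}$ is $\mu\mu_5$ times a smooth function that is even in each chemical potential.

\subsection{Vanishing Anomaly}

Let $K=0$. The last relation in \eqref{first} is then a first-order equation for $c$ with $c(\infty)=0$, and it gives $c=p=0$. The first relation gives $\chi'=0$. Also $\alpha'=e^h\rho/r^3$, so $\mu$ is a positive multiple of $\rho$.

The fluctuation $\delta\chi$ decouples from $\delta\varphi$ and obeys, at $\omega=0$,
\begin{equation}
\big(e^{h+4\varphi}rU\delta\chi'\big)'=\frac{e^{h+4\varphi}}{r^5}\,\rho\,(\rho\cdot\delta\chi).
\end{equation}
Its regular solutions are the constants orthogonal to $\rho$, and $\delta\chi=\Theta\rho$. The latter follows from $\Theta'=e^h|\rho|^2/r^3$ and the definition of $\Theta$. Since $\Theta$ runs from $Ts>0$ at the horizon to $w>0$ at the boundary, the $\chi$ sector is always non-degenerate. We obtain, without further assumptions,
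\begin{equation}
\Sigma=\sigma_h\Big(1-\frac{\mu\rho^\T}{w}\Big)^2 .
\end{equation}
The eigenvalue along $\mu$ is $\sigma_h(Ts/w)^2$, and the other eigenvalues are $\sigma_h$. The off-diagonal entry is \eqref{BCYZ} with $\sigma_0\to\sigma_h$, which is statement (i). At $B=0$ we have $\sigma_h=r_h$ and recover the intrinsic conductivities of \cite{BCYZ}.

At $B=0$, the regular static $\delta\varphi$ is a constant and $\p v/\p T^{tz}=1/w$. Thus (R1) and (R2) hold at $B=0$ for every $T>0$. By continuity they also hold at weak field, for any $C_{abc}$.

\subsection{Weak Magnetic Field}

Define the dimensionless quantities
\begin{equation}
n=\frac{\rho}{2r_h^3},\quad Q^2=\frac{|n|^2}{3},\quad \hat K=\frac{K}{r_h^2},\quad b^2=\frac{|B|^2}{r_h^4},\quad \kappa=n\cdot\hat Kn,\quad \Delta(x)=x^2+x-Q^2 .
\end{equation}
Positive temperature means $Q^2<2$, so $\Delta>0$ for $x\ge1$. Let
\begin{equation}
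\mathcal E(x)=-\frac{|\hat Kn|^2}{4}\,\frac{x-1}{x\Delta}+\frac{\kappa^2}{16}\,\frac{(x-1)^2}{x\Delta^2}.
\end{equation}
Appendix \ref{appB} shows that, through order $B^2$,
\begin{align}
\varepsilon&=r_h^4\Big(3+|n|^2+\int_1^\infty\mathcal E\,\d x\Big)-\frac12|B|^2\log r_h,\label{weakeps}\\
\psi&=r_h\Big(-\frac12L_1\,\hat Kn+\frac14L_2\,\kappa\,n\Big),\label{weakpsi}\\
\varphi_h&=\frac16\int_1^\infty\frac{\d x}{(x-1)\Delta}\Big(\frac{b^2}{4}\log x+\int_1^x\mathcal E(x')\,\d x'\Big).\label{weakphi}
\end{align}
With $d=\sqrt{1+4Q^2}$ and $L_{i,Q}\equiv\d L_i/\d(Q^2)$, the two functions in \eqref{weakpsi} are
\begin{equation}
L_1=\int_1^\infty\frac{\d x}{\Delta}=\frac1d\log\frac{3+d}{3-d},\qquad
L_2=\int_1^\infty\frac{x-1}{\Delta^2}\,\d x=\frac{1}{2(2-Q^2)}-\frac32L_{1,Q}.
\end{equation}
The equation of state \eqref{weakeps} determines $T$, $\mu$ and $H$ by differentiation, and hence $\nu$ and $\Pi$. Differentiating \eqref{weakpsi} gives $N=1+M$, where
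\begin{equation}
\begin{split}
M={}&-\frac{L_1}{4}\hat K^2-\frac{L_{1,Q}}{6}(\hat Kn)(\hat Kn)^\T+\frac{L_2}{8}\big[\kappa\hat K+2n(\hat K^2n)^\T\big]\\
&+\frac{L_{2,Q}}{12}\,\kappa\,n(\hat Kn)^\T .
\end{split}
\end{equation}
Since $\zeta=O(B^3)$, the viscous term starts at order $B^6$. The matrix $\Sigma$ is even in $B$, so
\begin{equation}\label{weakSigma}
\Sigma=r_h\,\Pi^\T\big(1+4\varphi_h+M+M^\T\big)\Pi+O(B^4).
\end{equation}
This is the complete $O(B^2)$ result, at arbitrary chemical potentials and for arbitrary $C_{abc}$.

We now specialize to \eqref{KVA} with small chemical potentials. Set $r_h=1$ and $k=Cb$. At $Q=0$,
\begin{equation}
\begin{gathered}
L_1=\log2,\qquad L_{1,Q}=\tfrac32-2\log2,\qquad L_2=3\log2-2,\\
\int_1^\infty\frac{x-1}{x\Delta}\,\d x=2\log2-1,\qquad \int_1^\infty\frac{\log x\,\d x}{(x-1)\Delta}=\frac{\pi^2}{24}.
\end{gathered}
\end{equation}
To leading order in the densities, \eqref{weakeps} and \eqref{weakphi} then give
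\begin{equation}
\begin{gathered}
\pi T=1-\frac{b^2}{24},\qquad Ts=4\pi T,\qquad 4\varphi_h=\frac{\pi^2b^2}{144},\\
H=\frac12\Big[1-\frac{k^2}{4}(2\log2-1)\Big],\qquad \nu=2\mu\Big[1-\frac{k^2}{2}(1-\log2)\Big].
\end{gathered}
\end{equation}
The diagonal and off-diagonal entries of $1+4\varphi_h+M+M^\T$ are
\begin{equation}
\begin{split}
\hat\sigma&=1+\frac{\pi^2b^2}{144}-\frac{\log2}{2}k^2,\\
\hat\sigma_5&=k^2\mu\mu_5\Big(L_2-\frac{L_{1,Q}}{3}\Big)=k^2\mu\mu_5\Big(\frac{11}{3}\log2-\frac52\Big).
\end{split}
\end{equation}
Therefore $\sigma_e=\hat\sigma$, and
\begin{equation}
\sigma_{5e}=\hat\sigma_5-\hat\sigma\,\frac{\mu\nu_5+\mu_5\nu_V}{Ts}
=\hat\sigma_5-\mu\mu_5\Big(1+\frac{\pi^2b^2}{144}+\frac{b^2}{24}-\frac{k^2}{2}\Big).
\end{equation}
Restoring $r_h=\pi T(1+\bar B^2/24)$ yields \eqref{weakOhm} and \eqref{weakCESE}.

\subsection{Large Anomaly Coefficient and Sign Reversal}

In the reduced theory \eqref{GV}, $|B|^2$ and $K$ are independent parameters. The limit $C\to\infty$ at fixed $k=C\bar B$ removes the $|B|^2$ term from $V$ and keeps $K$. This is not the probe limit, because the back-reaction of the charges and of the electric field is retained. We take $k>0$, set $r_h=1$ and $u=1/r^2$, and expand in the densities.

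At first order, the electric flux is $q=Y(u)\rho$, with
\begin{equation}\label{Legendre}
4\big[(1-u^2)Y_u\big]_u=k^2Y,\qquad Y=\frac{\mathsf P_\ell(u)}{\mathsf P_\ell(0)},\qquad \ell=\frac{\sqrt{1-k^2}-1}{2}.
\end{equation}
Here $\mathsf P_\ell$ is the Legendre function and the subscript $u$ denotes a derivative. Define
\begin{equation}
\begin{gathered}
N_0=Y(1)=\frac{1}{\sqrt\pi}\,\Gamma\Big(\frac{3-\sqrt{1-k^2}}{4}\Big)\Gamma\Big(\frac{3+\sqrt{1-k^2}}{4}\Big),\\
H_0=\frac12\int_0^1Y\,\d u,\qquad \mathcal I=-\int_0^1(1-u^2)\log(1-u^2)\,Y_u^2\,\d u .
\end{gathered}
\end{equation}
At zero density, \eqref{main} reduces to $\sigma_e=\pi TN_0^2$, the probe conductivity studied in \cite{LLS}. The Jacobian in (R1) has eigenvalues $1$ and $1/N_0$ there, and $\p v/\p T^{tz}=1/(Ts)$. Both conditions thus hold for all $k$.

Appendix \ref{appC} carries the expansion to third order, with the result
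\begin{equation}\label{horizonC}
\begin{gathered}
\mu=H_0\rho+O(\rho^3),\qquad \varphi_h=-\frac{\mathcal I}{12k^2}|\rho|^2+O(\rho^4),\\
q(r_h)=N_0\Big[1+\gamma_1|\rho|^2+\gamma_2\frac{\rho\cdot K\rho}{k^2}K\Big]\rho+O(\rho^5).
\end{gathered}
\end{equation}
The coefficients $\gamma_1(k),\gamma_2(k)$ are the explicit integrals \eqref{gammas}. Since $q(r_h)=\rho+K\psi$, we have $N=K^{-1}\big(\p q(r_h)/\p\rho\big)K$. To leading order in the densities,
\begin{equation}
N_{5V}=N_{V5}=2N_0(\gamma_1+2\gamma_2)\rho\rho_5,\qquad \zeta=-\frac{\mathcal I}{6k}\begin{pmatrix}\rho_5\\ \rho\end{pmatrix},\qquad \nu=\frac{1-k^2H_0^2}{H_0}\,\mu .
\end{equation}
Substituting into \eqref{main} with $Ts=4$ gives $\sigma_{5e}=\mu\mu_5F(k)/(\pi T)$, where
\begin{equation}\label{Fexact}
F(k)=\frac{\mathcal I^2}{3k^2H_0^2}+N_0^2\left[\frac{4(\gamma_1+2\gamma_2)}{H_0^2}-\frac{1-k^2H_0^2}{2H_0}\right].
\end{equation}
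The first term is viscous and positive. The second is the Joule term. Appendix \ref{appC} establishes the two limits
\begin{align}
F(k)&=-1+\Big(\frac{11}{3}\log2-2\Big)k^2+O(k^4), & k&\to0,\label{Fsmall}\\
F(k)&=\frac{1+o(1)}{12k^2}, & k&\to\infty .\label{Flarge}
\end{align}
The first agrees with \eqref{weakCESE}, which was obtained from a different expansion.

The sign reversal at finite $C$ follows by continuity. By \eqref{Flarge}, we can fix $k_1$ with $F(k_1)>0$. On the compact interval $0\le k\le k_1$, the parameter $\bar B^2=k^2/C^2$ is uniformly small when $C$ is large. Conditions (R1) and (R2) are open, and the solutions depend smoothly on the parameters in $V$. Hence, for all sufficiently large $C$ and then sufficiently small chemical potentials, $\sigma_{5e}/(\mu\mu_5)$ is negative at $B=0$ and positive at $\bar B=k_1/C$. It vanishes at some intermediate field.

The mechanism is visible in \eqref{Fexact}. The Chern-Simons term gives $\chi$ a mass, which screens the horizon from the electric field and suppresses Joule heating by $N_0^2\simeq\pi ke^{-\pi k/2}$. Gravity is not screened. The anomaly pumps the densities as $\dot\rho_5=CBE$ and $\dot\rho=CBE_5$, so that $\dot\varphi_h\propto\rho_5E+\rho E_5$. The viscous heat is proportional to the square of this quantity, and its cross term has the sign of $\rho\rho_5$.

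The same term controls the Ohmic conductivity. Through second order in the chemical potentials and at large $k$,
\begin{equation}
\sigma_e=\frac{\mu_5^2}{\pi T}\,\frac{1+o(1)}{12k^2}+\text{terms exponentially small in }k .
\end{equation}
At finite axial density, the exponential quenching of the probe limit is thus replaced by a power law.

\section{Conclusion and Discussions}\label{concl}

We have expressed the longitudinal conductivity matrix of a holographic anomalous fluid through equilibrium data, at arbitrary magnetic field and density and with full back-reaction. The result \eqref{main} contains the zero-field conductivities of \cite{BCYZ} and the probe conductivity of \cite{LLS} as limits. It shows that the anomaly corrects the CESE at order $B^2$. For large anomaly coefficient, the anomaly also reverses its sign, through a viscous contribution that is absent in both limits.

The scope of these results is as follows. At generic $B$, $C$ and $\mu$, the formula needs the equilibrium branes as input, although no fluctuation equation has to be solved. The sign reversal is established for small chemical potentials and sufficiently large $C$. We have not located the zero or found the smallest $C$ for which it exists. The asymptotic law \eqref{Flarge} refers to $C\to\infty$ taken first, and does not describe $B\to\infty$ at fixed $C$. We have considered only homogeneous perturbations, so the stability of the branes at finite momentum is a separate question.

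Natural extensions are the transverse conductivities, axial charge relaxation and the mixed gauge-gravitational anomaly. The last adds higher derivatives to \eqref{action} and would modify the conserved flux.

\appendix

\section{Technical Details for the Equilibrium Branes}\label{appA}

{\bf I. Hamiltonian Form}. --- The Lagrangian \eqref{Lred} can be written as
\begin{equation}
-L=j_I\Phi'^I+e^hm'-\mathcal H,\qquad
\mathcal H=\frac{3r^2}{2e^hm}\big(G^{IJ}j_Ij_J+G_{IJ}\dot\Phi^I\dot\Phi^J\big)-e^hV .
\end{equation}
Around a static solution, the $\dot\Phi^2$ term only adds the real symmetric matrix $\omega^2G_{IJ}/(e^hU)$ to the Hessian of $\mathcal H$. The linearized equations are therefore a real linear Hamiltonian system in $r$, and their symplectic product is conserved.

The static part of $\mathcal H$ is homogeneous of degree one in the momenta $(j,e^h)$. Hamilton's equations and Euler's identity then give
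\begin{equation}\label{varid}
\big(e^h\delta m+j_I\delta\Phi^I\big)'=-e^h\,\delta_*V ,
\end{equation}
where $\delta_*V$ is the change of $V$ due to its parameters $q_0,p_0,K,|B|^2$ alone. The derivation does not use the equation for $\delta j'$, so \eqref{varid} also holds at frequency $\omega$. For a static variation with $\delta r_h=0$ and $\delta_*V=0$, the bracket vanishes at the horizon and hence everywhere. This is \eqref{constraint}.

For a general static variation, the bracket equals $-T\delta s$ at the horizon. At fixed $\Phi(\infty)=0$, it equals $-\delta\varepsilon$ at the boundary. Hence
\begin{equation}\label{HF}
\delta\varepsilon=T\delta s+\int_{r_h}^\infty e^h\,\delta_*V\,\d r ,
\end{equation}
with the logarithmic divergence subtracted if $B$ is varied. From \eqref{ansatz} and \eqref{fluxes},
\begin{equation}\label{aux}
\alpha'=\frac{e^hq}{r^3}-c\chi',\qquad c'=\frac{e^{h+4\varphi}p}{r^5},\qquad q'=K\chi',\qquad p'=q\cdot\chi' .
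\end{equation}
It follows that $e^h\p V/\p p_0=c'$ and $e^h\p V/\p q_0=(\alpha+c\chi)'$. For a brane at rest, these integrate to $0$ and $\mu$, which gives the first law.

{\bf II. First Integrals}. --- For one gauge field, first integrals of this kind were used in \cite{DK}. By \eqref{aux}, the static equation for $\chi$ is
\begin{equation}
j_\chi'=\frac{e^hKq}{r^3}+c'q=(K\alpha+cq)' .
\end{equation}
All of $j_\chi,\alpha,c$ vanish at the horizon, which gives the first relation in \eqref{first}.

Next, \eqref{eomgrav} turns the definition of $\Theta$ into $3\Theta=r\mathcal H-4e^hm+j_\varphi$. We differentiate this using $\d\mathcal H/\d r=\p_r\mathcal H$, \eqref{eomgrav} and
\begin{equation}\label{jphi}
j_\varphi'=2j_\chi\cdot\chi'+2pc'-\frac{2e^{h-4\varphi}|B|^2}{r}.
\end{equation}
The cosmological constant and the $|B|^2$ terms cancel, leaving
\begin{equation}
\Theta'=j_\chi\cdot\chi'+\frac{e^h|q|^2}{r^3}+2pc'=(q\cdot\alpha+2pc)' .
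\end{equation}
Since $\Theta(r_h)=4\pi Tr_h^3=Ts$, this gives the second relation.

Finally, $p'f=j_\chi\cdot(\alpha'+c\chi')$ and $pf'=c'\Theta$. Using the first two relations, we find
\begin{equation}
\big[p(f+c^2)-c\Theta\big]'=\alpha\cdot K\alpha' ,
\end{equation}
which integrates to the third. Near the boundary, $f=1-(T^{tt}+T^{zz})/(4r^4)+\cdots$. Thus $\Theta(\infty)=w$, and \eqref{thermo} follows.

\section{Technical Details in the Weak-Field Expansion}\label{appB}

Set $r_h=1$ and $x=r^2$, so that $\hat K=K$. At $B=0$ the solution is the Reissner-Nordstr\"om brane,
\begin{equation}
f=\frac{(x-1)\Delta}{x^3},\qquad \alpha=n\Big(1-\frac1x\Big),\qquad q=2n,\qquad h=\varphi=\chi=c=0 .
\end{equation}

{\bf I. First Order}. --- For one gauge field, this order was solved in \cite{DK}. The third relation in \eqref{first} becomes $r^5f^2(c/f)'=\frac12\kappa(1-1/x)^2$, that is, $\p_x(c/f)=\kappa x/(4\Delta^2)$. The first relation then gives $\chi$:
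\begin{equation}\label{order1}
c=-\frac\kappa4fI,\qquad \p_x\chi=\frac{Kn}{2\Delta}-\frac{\kappa\,n\,I}{4x^2},\qquad I(x)=\int_x^\infty\frac{x'\d x'}{\Delta(x')^2}.
\end{equation}
An integration by parts gives $\int_1^\infty I\,\d x/x^2=L_2$, and \eqref{weakpsi} follows. A second integration by parts gives
\begin{equation}\label{aKchi}
\int_1^x\alpha\cdot K\p_x\chi\,\d x=-2\int_1^x\mathcal E\,\d x-\frac{\kappa^2}{8}\Big(1-\frac1x\Big)^2I .
\end{equation}

{\bf II. Energy Density}. --- Apply \eqref{HF} at fixed $s$ and $\rho$. The $|B|^2$ term of $V$ gives $-\frac12|B|^2\log r_h$. For the anomalous part, rescale $K\to\lambda K$ and integrate over $0\le\lambda\le1$. Since $\chi$ is linear in $\lambda$ at leading order, the result is
\begin{equation}
\frac12\int_1^\infty\rho\cdot K\chi\,\frac{\d r}{r^3}=-\frac12\int_1^\infty\alpha\cdot K\p_x\chi\,\d x=\int_1^\infty\mathcal E\,\d x .
\end{equation}
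This proves \eqref{weakeps}.

{\bf III. Anisotropy}. --- By \eqref{first} and \eqref{aux}, $j_\chi\cdot\chi'+pc'=\alpha\cdot K\chi'+(pc)'$. By \eqref{first} and \eqref{order1},
\begin{equation}
pc=\frac{\kappa^2}{16}f\Theta I^2-\frac{\kappa^2}{8}\Big(1-\frac1x\Big)^2I .
\end{equation}
At order $B^2$ we have $j_\varphi=24(x-1)\Delta\,\p_x\varphi$. Integrating \eqref{jphi} from the horizon and using \eqref{aKchi},
\begin{equation}
24(x-1)\Delta\,\p_x\varphi=-b^2\log x-4\int_1^x\mathcal E\,\d x+\kappa^2\Big[\frac18f\Theta I^2-\frac12\Big(1-\frac1x\Big)^2I\Big].
\end{equation}
Because $\Theta=2x^3\p_xf$ and $\p_xI=-x/\Delta^2$, the square bracket equals $\frac14(x-1)\Delta\,\p_x(fI^2)$. The function $fI^2$ vanishes at both ends, so this term does not contribute to $\varphi_h$. What remains is \eqref{weakphi}.

\section{Technical Details at Large Anomaly Coefficient}\label{appC}

{\bf I. Expansion in the Densities}. --- Here $r_h=1$, $u=1/r^2$, $K^2=k^2$, and the $|B|^2$ term of $V$ is dropped. Multiplying the static $\chi$ equation by $K$ gives
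\begin{equation}\label{qeq}
4(\mathcal P\,q_u)_u=e^h\big(k^2+u\,e^{4\varphi}p\,K\big)q,\qquad \mathcal P=\tfrac13u^2e^{h+4\varphi}m .
\end{equation}
At first order, $\mathcal P=1-u^2$. This gives \eqref{Legendre}, and \eqref{aux} gives $\mu=H_0\rho$.

At second order, write
\begin{equation}
h=|\rho|^2h_2,\quad \varphi=|\rho|^2\varphi_2,\quad \mathcal P=(1-u^2)(1+|\rho|^2g_2),\quad p=(\rho\cdot K\rho)\,p_2 .
\end{equation}
We use $|\chi_u|^2=|\rho|^2Y_u^2/k^2$. Equations \eqref{eomgrav} and \eqref{jphi}, together with \eqref{fluxes} and \eqref{thermo}, give
\begin{align}
h_2&=-\frac{1}{3k^2}\int_0^u u'^2\,Y_u(u')^2\,\d u',\qquad\qquad p_2=\frac{k^2H_0^2+Y^2-1}{2k^2},\\
\varphi_2&=-\frac{1}{6k^2}\int_0^u\frac{u'\d u'}{1-u'^2}\int_{u'}^1(1-u''^2)\,Y_u(u'')^2\,\d u'',\\
g_2&=4\varphi_2+\frac{u^2}{1-u^2}\int_u^1\Big(\frac{2h_2(u')}{u'^3}-\frac{Y(u')^2}{12}\Big)\d u' .
\end{align}
Exchanging the order of integration gives $\varphi_2(1)=-\mathcal I/(12k^2)$.

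At third order, put $q=Y(1+\xi)\rho$, where the matrix $\xi(u)$ vanishes at $u=0$. Multiply \eqref{qeq} by $Y$ and integrate from $u$ to $1$. Regularity at the horizon gives
\begin{equation}
\begin{split}
(1-u^2)Y^2\xi_u={}&-|\rho|^2(1-u^2)g_2YY_u\\
&-\int_u^1\Big[|\rho|^2(1-u^2)g_2Y_u^2+\frac14(k^2h+u\,pK)Y^2\Big]\d u .
\end{split}
\end{equation}
One more integration yields \eqref{horizonC}, with
\begin{equation}\label{gammas}
\begin{gathered}
\gamma_1=-\int_0^1g_2\frac{Y_u}{Y}\,\d u-\mathcal L\Big[(1-u^2)g_2Y_u^2+\frac{k^2}{4}h_2Y^2\Big],\qquad
\gamma_2=-\frac{k^2}{4}\mathcal L\big[u\,p_2Y^2\big],\\
\mathcal L[S]\equiv\int_0^1\frac{\d u}{(1-u^2)Y(u)^2}\int_u^1S(u')\,\d u' .
\end{gathered}
\end{equation}

{\bf II. Small $k$}. --- To leading order,
\begin{equation}
Y=1-\frac{k^2}{4}\log(1+u),\qquad g_2=-\frac{u^2}{12(1+u)},\qquad p_2=\frac18-\frac14\log(1+u),
\end{equation}
while $h_2=O(k^2)$ and $\mathcal I=O(k^4)$. The integrals in \eqref{gammas} are elementary:
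\begin{equation}
\gamma_1=-\frac{k^2}{48}\Big(\frac32-2\log2\Big),\qquad \gamma_2=\frac{k^2}{32}(3\log2-2).
\end{equation}
With $N_0=1-\frac{k^2}{4}\log2$ and $H_0=\frac12-\frac{k^2}{8}(2\log2-1)$, equation \eqref{Fexact} gives \eqref{Fsmall}.

{\bf III. Large $k$}. --- The regular solution of \eqref{Legendre} obeys
\begin{equation}\label{Yint}
(1-u^2)Y_u=-\frac{k^2}{4}\int_u^1Y\,\d u' .
\end{equation}
Hence $Y$ is positive and decreasing, with $Y\le1$ and $|Y_u|\le k^2Y/4$. It follows that $|h_2|\le k^2u^3/144$, $|\varphi_2|\le k^2/96$ and $|p_2|\le\frac14$, and that $g_2=O(k^2)$ uniformly in $u$. If $|S|\le S_0Y^2$ for a constant $S_0$, the monotonicity of $Y$ gives $|\mathcal L[S]|\le S_0\log2$. Therefore
\begin{equation}\label{polybound}
\gamma_1=O(k^6),\qquad\qquad \gamma_2=O(k^2).
\end{equation}

For $k>1$ we have $\ell=-\frac12+i\tau$ with $\tau=\frac12\sqrt{k^2-1}$. We use the uniform asymptotics of conical functions \cite[\S14.20(vii)]{DLMF},
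\begin{equation}
\mathsf P_{-\frac12+i\tau}(\cos\theta)=\Big(\frac{\theta}{\sin\theta}\Big)^{1/2}I_0(\tau\theta)\big[1+O(1/\tau)\big],\qquad 0<\theta\le\frac\pi2,
\end{equation}
where $I_0$ is the modified Bessel function. At $\theta=\pi/2$ this gives $N_0^2=\pi ke^{-\pi k/2}[1+o(1)]$. It also gives $Y(t/\tau)\to e^{-t}$ at fixed $t$, and $Y(u)\le\mathrm{const}\cdot e^{-\tau u}$ for $u\le\frac12$. For $u>\frac12$, both $Y$ and $Y_u$ are exponentially small by the bounds above. By \eqref{Yint}, $Y_u(t/\tau)/\tau\to-e^{-t}$, with a similar exponential bound. Dominated convergence then yields
\begin{equation}
kH_0\to1,\qquad\qquad \tau\,\mathcal I\to\int_0^\infty t^2e^{-2t}\,\d t=\frac14 .
\end{equation}
The first term of \eqref{Fexact} is therefore $[1+o(1)]/(12k^2)$. By \eqref{polybound}, the second term is $O(k^9e^{-\pi k/2})$. This proves \eqref{Flarge}. The same bounds apply to the Joule term of $\sigma_e$.

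\begin{thebibliography}{99}
\bibitem{FKW} K. Fukushima, D. E. Kharzeev and H. J. Warringa, \emph{The chiral magnetic effect}, arXiv:0808.3382.
\bibitem{MZ} M. A. Metlitski and A. R. Zhitnitsky, \emph{Anomalous axion interactions and topological currents in dense matter}, arXiv:hep-ph/0505072.
\bibitem{SS} D. T. Son and P. Sur\'owka, \emph{Hydrodynamics with triangle anomalies}, arXiv:0906.5044.
\bibitem{HL} X.-G. Huang and J. Liao, \emph{Axial current generation from electric field: chiral electric separation effect}, arXiv:1303.7192.
\bibitem{JHL} Y. Jiang, X.-G. Huang and J. Liao, \emph{Chiral electric separation effect in the quark-gluon plasma}, arXiv:1409.6395.
\bibitem{PWY} S. Pu, S.-Y. Wu and D.-L. Yang, \emph{Holographic chiral electric separation effect}, arXiv:1401.6972.
\bibitem{BCYZ} Y. Bu, R.-G. Cai, Q. Yang and Y.-L. Zhang, \emph{Holographic charged fluid with chiral electric separation effect}, JHEP 09 (2018) 083, arXiv:1803.08389.
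\bibitem{Jain} S. Jain, \emph{Holographic electrical and thermal conductivity in strongly coupled gauge theory with multiple chemical potentials}, arXiv:0912.2228.
\bibitem{GIKS} L. Gladden, V. Ivo, P. Kovtun and A. O. Starinets, \emph{Hydrodynamics with multiple charges and holography}, arXiv:2507.21346.
\bibitem{LLS} K. Landsteiner, Y. Liu and Y.-W. Sun, \emph{Negative magnetoresistivity in chiral fluids and holography}, arXiv:1410.6399.
\bibitem{BLS} Y. Bu, M. Lublinsky and A. Sharon, \emph{Anomalous transport from holography: Parts I and II}, arXiv:1608.08595 and arXiv:1609.09054.
\bibitem{LT} M. Lublinsky and H. Tzarfati, \emph{Chiral plasma under strong magnetic fields: a holographic analysis of transport phenomena}, arXiv:2606.10689.
\bibitem{BS} Y. Bu and X. Sun, \emph{Anomalous Maxwell--Cattaneo dynamics from effective theory and holography}, arXiv:2612.50529.
\bibitem{SY} Y.-W. Sun and Q. Yang, \emph{Negative magnetoresistivity in holography}, arXiv:1603.02624.
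\bibitem{Ammon} M. Ammon, S. Grieninger, J. Hernandez, M. Kaminski, R. Koirala, J. Leiber and J. Wu, \emph{Chiral hydrodynamics in strong external magnetic fields}, arXiv:2012.09183.
\bibitem{EO} C. Eling and Y. Oz, \emph{A novel formula for bulk viscosity from the null horizon focusing equation}, arXiv:1103.1657.
\bibitem{GPR} S. S. Gubser, S. S. Pufu and F. D. Rocha, \emph{Bulk viscosity of strongly coupled plasmas with holographic duals}, arXiv:0806.0407.
\bibitem{DKP} A. Donos, P. Kailidis and C. Pantelidou, \emph{Holographic dissipation from the symplectic current}, arXiv:2208.05911.
\bibitem{DGGJL} T. Demircik, D. Gallegos, U. G\"ursoy, M. J\"arvinen and R. Lier, \emph{A novel method for holographic transport}, arXiv:2311.00042.
\bibitem{GLPR} A. Gynther, K. Landsteiner, F. Pena-Benitez and A. Rebhan, \emph{Holographic anomalous conductivities and the chiral magnetic effect}, arXiv:1005.2587.
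\bibitem{DK} E. D'Hoker and P. Kraus, \emph{Charged magnetic brane solutions in AdS$_5$ and the fate of the third law of thermodynamics}, arXiv:0911.4518.
\bibitem{RS} K. Rajagopal and A. V. Sadofyev, \emph{Chiral drag force}, arXiv:1505.07379.
\bibitem{StY} M. A. Stephanov and H.-U. Yee, \emph{No-drag frame for anomalous chiral fluid}, arXiv:1508.02396.
\bibitem{DLMF} F. W. J. Olver et al.\ (eds.), \emph{NIST Digital Library of Mathematical Functions}.
\end{thebibliography}

\end{document}
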